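# A Short Proof of the Capacity Upper Bound for Peak-Constrained Underspread WSSUS Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durisi, Bölcskei, and Shamai bounded the noncoherent capacity of underspread Rayleigh fading channels under peak constraints in terms of the scattering function. We prove their main result, the upper bound under a peak constraint in time and frequency, in full generality by applying Jensen's inequality in an eigenbasis of the conditional output covariance. The proof needs no estimation theory, no Toeplitz asymptotics, and no reduction to on-off inputs. Separate short arguments give their two lower bounds, one of them under a regularity assumption that cannot simply be dropped.

## I. Introduction

When neither end of a fading link knows the channel realization, part of the information in the received signal concerns the fading rather than the message. Under a peak constraint this loss cannot be avoided. Durisi, Bölcskei, and Shamai [1] quantified it for underspread wide-sense stationary uncorrelated scattering (WSSUS) channels. The detailed treatment appeared in their paper with Schuster [2].

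*Peak constraint in time:* Viterbi [3] computed the infinite-bandwidth rate of frequency-shift keying (FSK). His lower bound is recovered in [1, Th. 3] using a property of orthogonal signaling due to Butman and Klass. It is shown in [2] to be tight for a particular class of channels.

*Peak constraint in time and frequency:* The main result of [1] is the upper bound [1, Th. 1], which holds at every bandwidth. Its difficult step is a lower bound on the information that the output carries about the fading, uniformly over peak-limited inputs. We know of two earlier approaches.

For frequency-flat channels, the argument of [4], [5] rests on the spectral formula for the one-step prediction error. For channels selective in both time and frequency, the argument of [1], [2] first reduces the problem to on-off inputs, as in [6]. It then writes mutual information as an integral of the minimum mean-square error (MMSE) [7], compares this error with that for an infinite observation, and inserts the formula for the noncausal MMSE of a two-dimensional stationary process.

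A companion lower bound for large bandwidth is stated in [1, Th. 2].

*Contributions:*

- *Main result:* We prove [1, Th. 1] with no added hypothesis. The entire proof is Appendix A.
- *Complements:* We prove [1, Th. 2] as an exact inequality for square-integrable scattering functions, and show that it can fail for integrable ones. We also prove [1, Th. 3], with equality for separable scattering functions. The main proof uses none of these complements.

*Proof techniques:* Our tool is a form of the Berezin–Lieb inequality [8], [9]. The inequality and its few-line proof, which we include, are classical. The new step is to absorb the transmitted symbols into the resolution of the identity, so that the peak constraint becomes exactly the hypothesis of the inequality. The output-entropy bound and the final optimization over power are as in [1], [4].

*Notation:* Bold letters denote vectors and matrices, $^H$ is the conjugate transpose, and $\|\cdot\|_F$ is the Frobenius norm. We write $\mathbf A\preceq\mathbf B$ if $\mathbf B-\mathbf A$ is positive semidefinite. Differential entropy is $\mathsf h(\cdot)$, relative entropy is $D(\cdot\|\cdot)$, and $\mathcal{CN}$ denotes a circularly symmetric complex Gaussian law. Logarithms are natural.

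## II. Channel and System Model

We use the discretized channel for which the theorems of [1] are stated:

$$
y_{k,n}=h_{k,n}x_{k,n}+z_{k,n},\qquad 0\le k<K,\quad 0\le n<N .
$$

The symbol duration is $T$, the subcarrier spacing is $F$, and the bandwidth is $W=NF$. Input, fading, and noise are independent, and the $z_{k,n}$ are i.i.d. $\mathcal{CN}(0,1)$.

The scattering function $C_{\mathbb H}(\tau,\nu)\ge0$ has integral $\sigma^2\in(0,\infty)$. By the underspread assumption and the choice of grid in [1], it vanishes outside

$$
\Omega=\left[-\tfrac1{2F},\tfrac1{2F}\right]\times\left[-\tfrac1{2T},\tfrac1{2T}\right].
$$

Stack the variables into vectors $\mathbf x,\mathbf y,\mathbf h\in\mathbb C^{KN}$, and let $\mathbf e=\mathbf e(\tau,\nu)$ have entries $e^{j2\pi(kT\nu-nF\tau)}$. The fading is $\mathbf h\sim\mathcal{CN}(\mathbf 0,\mathbf C_{\mathbf h})$, and

$$
\mathbf C_{\mathbf h}=\iint_\Omega C_{\mathbb H}\,\mathbf e\mathbf e^H\,d\tau\,d\nu,
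\qquad
\iint_\Omega \mathbf e\mathbf e^H\,d\tau\,d\nu=\frac{\mathbf I}{TF}. \tag{1}
$$

The first identity says that the correlation function is the Fourier transform of the scattering function. The second is the orthogonality of complex exponentials. Given $\mathbf x$, the output is $\mathcal{CN}(\mathbf 0,\mathbf I+\mathbf M)$, where

$$
\mathbf M=\mathbf X\mathbf C_{\mathbf h}\mathbf X^H,\qquad \mathbf X=\operatorname{diag}\{\mathbf x\},\qquad \operatorname{tr}\mathbf M=\sigma^2\|\mathbf x\|^2 .
$$

Fix $P>0$ and $\beta\ge1$. Inputs satisfy $\mathbb E\|\mathbf x\|^2\le KPT$ and, almost surely, one of the following constraints.

i) *Peak constraint in time and frequency:*

$$
|x_{k,n}|^2\le\beta PT/N\quad\text{for all }k,n. \tag{2}
$$

ii) *Peak constraint in time:*

$$
\sum_n|x_{k,n}|^2\le\beta PT\quad\text{for all }k. \tag{3}
$$

## III. Capacity Bounds under Peak Constraints in Time and Frequency

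In nat/s, the capacity is

$$
C(W)=\lim_{K\to\infty}\frac1{KT}\sup I(\mathbf y;\mathbf x),
$$

where the inputs obey the average-power constraint and (2). Both bounds involve the penalty term

$$
A(W,\beta)=\frac W\beta\iint_\Omega\log\Big(1+\frac{\beta P}{W}C_{\mathbb H}(\tau,\nu)\Big)\,d\tau\,d\nu .
$$

### A. Upper Bound

**Theorem 1** ([1, Th. 1]). *For every scattering function, every $W=NF$, and every $\beta\ge1$,*

$$
C(W)\le\frac W{TF}\log\Big(1+\alpha(W)P\sigma^2\frac{TF}{W}\Big)-\alpha(W)A(W,\beta), \tag{4}
$$

*where*

$$
\alpha(W)=\min\left\{1,\ \frac W{TF}\Big(\frac1{A(W,\beta)}-\frac1{P\sigma^2}\Big)\right\}.
$$

*The right side of (4) also bounds $I(\mathbf y;\mathbf x)/(KT)$ for every finite $K$.*

*Proof:* See Appendix A.

### B. Lower Bound

For $1\le\gamma\le\beta$, consider the scalar channel $y=hx+z$ with $h\sim\mathcal{CN}(0,\sigma^2)$, $z\sim\mathcal{CN}(0,1)$, and an input satisfying $|x|^2=\gamma PT/N$. Put

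$$
\mathrm{LB}(W,\gamma)=\frac{W}{\gamma TF}\,I(y;x\mid h)-A(W,\gamma).
$$

**Theorem 2** (cf. [1, Th. 2]). *If $C_{\mathbb H}$ is square-integrable, then for all sufficiently large $W$ and any choice of the constant-modulus inputs,*

$$
C(W)\ge\max_{1\le\gamma\le\beta}\mathrm{LB}(W,\gamma).
$$

*There is an integrable $C_{\mathbb H}$ for which this inequality, with QPSK inputs, fails at arbitrarily large $W$.*

*Proof:* See Appendix B.

### C. Discussion of the Bounds

Theorem 1 rests on the inequality

$$
\log\det(\mathbf I+\mathbf X\mathbf C_{\mathbf h}\mathbf X^H)\ \ge\ \frac{\|\mathbf x\|^2}{P}\,A(W,\beta)
\quad\text{for all }\mathbf x\text{ satisfying (2)}. \tag{5}
$$

Multiplication by $\mathbf X$ destroys the Toeplitz structure of $\mathbf C_{\mathbf h}$. The earlier proofs restore it by comparison with a stationary prediction or smoothing problem. Appendix A uses only the representation (1) as an integral of rank-one matrices, which survives multiplication by $\mathbf X$.

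Inequality (5) also explains why Theorem 2 needs care. Square-integrability is not assumed in [1], where the proof sketch ends by approximating a normalized log-determinant by $A(W,\gamma)$. By (5), the approximation is never larger than the true penalty, so that step does not by itself yield a lower bound on capacity.

## IV. Infinite-Bandwidth Capacity under a Peak Constraint in Time

For inputs obeying the average-power constraint and (3), let

$$
C_\infty=\lim_{K\to\infty}\lim_{N\to\infty}\frac1{KT}\sup I(\mathbf y;\mathbf x).
$$

Write $S(\nu)=\int C_{\mathbb H}(\tau,\nu)\,d\tau$ for the power-Doppler profile.

**Theorem 3.** *For every scattering function,*

$$
C_\infty\ge \mathrm{LB}(\beta):=P\sigma^2-\frac1\beta\int\log\big(1+\beta PS(\nu)\big)\,d\nu .
$$

*Equality holds if $C_{\mathbb H}(\tau,\nu)=\varphi(\tau)S(\nu)$ for a probability density $\varphi$.*

*Proof:* See Appendix C.

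The inequality is [1, Th. 3]. The equality statement is a second application of the lemma behind Theorem 1. Related separability conditions are used in [5] for low-SNR asymptotics.

## Appendix A

**Lemma 1** (Berezin–Lieb). *On a finite measure space, let $s\ge0$ be integrable. Let $\mathbf G$ be a bounded measurable function whose values are positive semidefinite matrices, with $\int\mathbf G\preceq\mathbf I$. Then*

$$
\log\det\Big(\mathbf I+\int s\,\mathbf G\Big)\ge\int\log(1+s)\operatorname{tr}\mathbf G .
$$

*Proof:* Let $\{\mathbf u_i\}$ be an orthonormal eigenbasis of $\int s\,\mathbf G$ with eigenvalues $\lambda_i$. The weights $w_i=\mathbf u_i^H\mathbf G\mathbf u_i\ge0$ satisfy

$$
\int w_i\le1,\qquad \int s\,w_i=\lambda_i,\qquad \sum_i w_i=\operatorname{tr}\mathbf G .
$$

Complete $w_i$ to a probability distribution by placing the missing mass at an extra point where $s=0$. Jensen's inequality gives $\log(1+\lambda_i)\ge\int\log(1+s)\,w_i$. Sum over $i$. ∎

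*Proof of Theorem 1:* Fix $\mathbf x$ satisfying (2). On $\Omega$, take

$$
s=\frac{\beta P}{W}\,C_{\mathbb H},\qquad \mathbf G=\frac{W}{\beta P}\,\mathbf X\mathbf e\mathbf e^H\mathbf X^H .
$$

By (1), (2), and the fact that the entries of $\mathbf e$ have modulus one,

$$
\int\mathbf G=\frac{N}{\beta PT}\,\mathbf X\mathbf X^H\preceq\mathbf I,\qquad
\int s\,\mathbf G=\mathbf M,\qquad
\operatorname{tr}\mathbf G=\frac{W\|\mathbf x\|^2}{\beta P}.
$$

Lemma 1 now gives (5).

For an admissible random input, write $\mathbb E\|\mathbf x\|^2=\alpha KPT$ with $\alpha\in[0,1]$. Then $\mathbb E\|\mathbf y\|^2=KN+\alpha KPT\sigma^2$. A white Gaussian vector maximizes entropy at given power, so

$$
\mathsf h(\mathbf y)\le KN\log(\pi e)+KN\log\big(1+\alpha P\sigma^2T/N\big).
$$

By (5),

$$
\mathsf h(\mathbf y\mid\mathbf x)=KN\log(\pi e)+\mathbb E\log\det(\mathbf I+\mathbf M)\ge KN\log(\pi e)+\alpha KT\,A(W,\beta).
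$$

Subtracting and dividing by $KT$ yields

$$
\frac{I(\mathbf y;\mathbf x)}{KT}\le\frac W{TF}\log\Big(1+\alpha P\sigma^2\frac{TF}W\Big)-\alpha A(W,\beta).
$$

The right side is concave in $\alpha$, with stationary point $\frac W{TF}\big(\frac1{A(W,\beta)}-\frac1{P\sigma^2}\big)$. This point is nonnegative because $\log(1+u)\le u$ gives $0<A(W,\beta)\le P\sigma^2$. The maximum over $[0,1]$ is therefore attained at $\alpha(W)$. ∎

## Appendix B

We use two standard facts. Let $\mathbf y$ be conditionally $\mathcal{CN}(\mathbf 0,\mathbf I+\mathbf M)$ given $\mathbf x$, with unconditional density $p$, and let $q$ be the density of $\mathcal{CN}(\mathbf 0,\mathbf I)$. The formula for the divergence between Gaussian laws gives

$$
I(\mathbf y;\mathbf x)=\mathbb E\big[\operatorname{tr}\mathbf M-\log\det(\mathbf I+\mathbf M)\big]-D(p\|q). \tag{6}
$$

For any density $p$, Jensen's inequality gives

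$$
0\le D(p\|q)\le\log\int p^2/q. \tag{7}
$$

*Proof of Theorem 2, first statement:* Let $\kappa=\iint C_{\mathbb H}^2$. We compare the terms of order $1/W$ on the two sides.

With $t=\gamma PTF/W$, we have

$$
I(y;x\mid h)\le\mathbb E\log(1+t|h|^2)\le t\sigma^2-t^2\sigma^4+2t^3\sigma^6 .
$$

Also, $\log(1+u)\ge u-u^2/2$ gives $A(W,\gamma)\ge P\sigma^2-\gamma P^2\kappa/(2W)$. Hence, uniformly in $\gamma\in[1,\beta]$ and in the input law,

$$
W\,\mathrm{LB}(W,\gamma)\le\frac{P^2}2\big(\beta\kappa-2TF\sigma^4\big)+O(1/W).
$$

Since $TF\sigma^4>0$, it suffices to show

$$
\liminf_{W\to\infty}W\,C(W)\ge\frac{P^2}2\big(\beta\kappa-TF\sigma^4\big). \tag{8}
$$

This estimate belongs to the wideband analysis of [2]. We prove it directly, using block on-off inputs of the kind employed in [5].

Tile the grid with $L\times L$ blocks and leave the remaining slots silent. Put $\rho=\beta PT/N$. Independently in each block, send i.i.d. equiprobable symbols $\pm\sqrt\rho$ with probability $1/\beta$, and send zero otherwise. This input is admissible. Let $I_L$ be the mutual information of one block. The chain rule, independence of the block inputs, and stationarity give

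$$
C(W)\ge\frac{\lfloor N/L\rfloor}{LT}\,I_L .
$$

Fix $L$, and let $\mathbf C_L$ be the fading covariance of one block. In that block, $\mathbb E\mathbf M=a\mathbf I$ with $a=\rho\sigma^2/\beta$. After division by $\sqrt{1+a}$, the output has conditional covariance $\mathbf I+\mathbf B$, where

$$
\mathbf B=\frac{\mathbf M-a\mathbf I}{1+a},\qquad \mathbb E\mathbf B=\mathbf 0,\qquad \mathbf B=O(\rho).
$$

Let $p$ be the density of the rescaled output, and let $\mathbf B'$ be an independent copy of $\mathbf B$. For small $\rho$, Gaussian integration gives

$$
\int p^2/q=\mathbb E\big[\det(\mathbf I-\mathbf B\mathbf B')^{-1}\big]=1+\mathbb E\operatorname{tr}(\mathbf B\mathbf B')+O(\rho^4)=1+O(\rho^4).
$$

By (6) and (7), with $\mathbf B$ in place of $\mathbf M$,

$$
I_L=\tfrac12\mathbb E\operatorname{tr}\mathbf B^2+O(\rho^3)=\frac{\rho^2}{2\beta^2}\big(\beta\|\mathbf C_L\|_F^2-L^2\sigma^4\big)+O(\rho^3).
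$$

Consequently,

$$
\liminf_{W\to\infty}W\,C(W)\ge\frac{P^2TF}{2}\Big(\beta\frac{\|\mathbf C_L\|_F^2}{L^2}-\sigma^4\Big).
$$

Let $r_{k,n}$ be the fading correlation at lag $(k,n)$. As $L\to\infty$, monotone convergence and Parseval's identity give

$$
\frac{\|\mathbf C_L\|_F^2}{L^2}=\sum_{|k|,|n|<L}\Big(1-\frac{|k|}L\Big)\Big(1-\frac{|n|}L\Big)|r_{k,n}|^2\longrightarrow\frac\kappa{TF}.
$$

This proves (8). ∎

*Proof of Theorem 2, second statement:* Take $T=F=P=\beta=1$. On $\Omega$, set

$$
C_{\mathbb H}(\tau,\nu)=\sum_{l\ge1}2^{-l}\varphi_l(\tau),
$$

where $\varphi_l$ is the uniform density on $[0,\delta_l]$ and $\delta_l=4^{-l^2}$. Thus $\sigma^2=1$. For $i\ge2$, let $W=N=4^{i^2-i}$, so that $N\delta_i=4^{-i}$ and $N\delta_{i-1}=4^{i-1}$.

Here $\mathbf C_{\mathbf h}=\mathbf I_K\otimes\sum_l2^{-l}\mathbf R_l$, where $\mathbf R_l$ is the $N\times N$ Toeplitz matrix of Fourier coefficients of $\varphi_l$. Its entries have modulus at most one, which together with Parseval's identity gives $\|\mathbf R_l\|_F\le\min\{N,\sqrt{N/\delta_l}\}$. By (6) and (2),

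$$
I(\mathbf y;\mathbf x)\le\tfrac12\mathbb E\|\mathbf M\|_F^2\le\frac{\|\mathbf C_{\mathbf h}\|_F^2}{2N^2}.
$$

Therefore

$$
C(W)\le\frac12\Big(\sum_{l<i}\frac{2^{-l}}{\sqrt{N\delta_l}}+\sum_{l\ge i}2^{-l}\Big)^2\le8\cdot4^{-i}.
$$

On the other hand, isolate the $i$th term of $C_{\mathbb H}$ and use $\log(1+u+v)\le u+\log(1+v)$. This gives

$$
A(W,1)\le1-2^{-i}+4^{-i}\log(1+2^i).
$$

For the scalar QPSK channel with $h$ fixed, put $t=|h|^2/N$. Its mutual information is $t-D(p\|q)$. With $x'$ an independent copy of $x$,

$$
\int p^2/q=\mathbb E\,e^{2|h|^2\operatorname{Re}(x^*x')}\le\cosh 2t\le e^{2t^2}.
$$

By (7), the mutual information is at least $t-2t^2$. Averaging over $h$ gives $N\,I(y;x\mid h)\ge1-4/N$. Hence

$$
\mathrm{LB}(W,1)\ge2^{-i}-4^{-i}\log(1+2^i)-4/N,
$$

which exceeds $8\cdot4^{-i}$ for all large $i$. ∎

## Appendix C

*Proof of Theorem 3, lower bound:* Fix $K$ and put $\rho=\beta PT$. Following [1], use on-off FSK. With probability $1/\beta$, choose a subcarrier uniformly and send $\sqrt\rho$ on it in all $K$ slots. Otherwise send nothing. This input is admissible.

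All integrals in $\nu$ below run over $|\nu|\le1/(2T)$. The fading on one subcarrier has covariance

$$
\mathbf R=\int S\,\mathbf f\mathbf f^H\,d\nu,\qquad \mathbf f=(e^{j2\pi kT\nu})_{0\le k<K}.
$$

By (6),

$$
I(\mathbf y;\mathbf x)=KTP\sigma^2-\frac1\beta\log\det(\mathbf I+\rho\mathbf R)-D(p\|q). \tag{9}
$$

We bound the divergence by the Jensen step familiar from soft-covering arguments, as in [10]. Let $\mathbf v_n$ be the output on subcarrier $n$. Let $\ell$ be the density ratio of $\mathcal{CN}(\mathbf 0,\mathbf I+\rho\mathbf R)$ to $\mathcal{CN}(\mathbf 0,\mathbf I)$, so that $\ell(\mathbf v)\le e^{\|\mathbf v\|^2}$. Then

$$
\frac pq=1-\frac1\beta+\frac1{\beta N}\sum_n\ell(\mathbf v_n).
$$

Condition on the input and on the output of the active subcarrier, if there is one. Each silent subcarrier carries only noise, so its $\ell(\mathbf v_n)$ has conditional mean one. Jensen's inequality gives

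$$
D(p\|q)\le\frac1\beta\,\mathbb E\log\big(1+e^{\|\mathbf v\|^2}/N\big),\qquad \mathbf v\sim\mathcal{CN}(\mathbf 0,\mathbf I+\rho\mathbf R).
$$

This tends to zero as $N\to\infty$ by dominated convergence.

For the determinant, use $T\int\mathbf f\mathbf f^Hd\nu=\mathbf I$, $\|\mathbf f\|^2=K$, and Jensen's inequality in an eigenbasis of $\mathbf R$:

$$
\frac{\log\det(\mathbf I+\rho\mathbf R)}{KT}=\int\frac{\mathbf f^H\log(\mathbf I+\rho\mathbf R)\,\mathbf f}{K}\,d\nu\le\int\log(1+\beta PS_K)\,d\nu .
$$

Here $S_K=T\,\mathbf f^H\mathbf R\mathbf f/K$ is a Fejér mean of $S$. The Fejér means of an integrable function converge to it in $L^1$, and $\log(1+u)$ is Lipschitz on $u\ge0$. The last integral thus tends to $\int\log(1+\beta PS)\,d\nu$. Divide (9) by $KT$, let $N\to\infty$, and then let $K\to\infty$. ∎

*Proof of Theorem 3, equality:* Fix $\mathbf x$ satisfying (3). On the Doppler interval, take

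$$
s(\nu)=\beta PS(\nu),\qquad \mathbf G(\nu)=\frac1{\beta P}\int\varphi(\tau)\,\mathbf X\mathbf e\mathbf e^H\mathbf X^H\,d\tau .
$$

For fixed $\tau$, the matrix $\int\mathbf X\mathbf e\mathbf e^H\mathbf X^Hd\nu$ is block diagonal in $k$. Its $k$th block is positive semidefinite with trace $T^{-1}\sum_n|x_{k,n}|^2\le\beta P$. Hence $\int\mathbf G\preceq\mathbf I$. Moreover, $\int s\,\mathbf G=\mathbf M$ and $\operatorname{tr}\mathbf G=\|\mathbf x\|^2/(\beta P)$.

Lemma 1 and (6), together with $\mathrm{LB}(\beta)\ge0$, now give

$$
I(\mathbf y;\mathbf x)\le\frac{\mathbb E\|\mathbf x\|^2}{P}\,\mathrm{LB}(\beta)\le KT\,\mathrm{LB}(\beta)
$$

for all $K$, $N$, and admissible inputs. ∎
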